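\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\ee}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Id}{{\mathrm{Id}}}
\newcommand{\di}{\diamondsuit}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\numberwithin{equation}{section}

\begin{document}

\title{Folds, polarizations, and Brock rearrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many inequalities for rearrangements are obtained by passing to the limit from polarizations. Bianchi, Gardner, Gronchi, and Kiderlen showed that this method is unavailable for the Brock rearrangements, which are not weakly approximable in $L^p$ by finite compositions of polarizations. We give a short and elementary proof of their theorem. It consists of one estimate for compositions of folds and one explicit test function, a finite sum of bumps. The same estimate shows that the Brock set maps are not weakly approximable even on convex bodies, which answers a question of the same authors.
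\end{abstract}

\maketitle

\section{Introduction}

In their book on isoperimetric inequalities, P\'olya and Szeg\H{o} \cite[Note~B]{PS} deformed a convex body continuously into its Steiner symmetral by sliding its chords toward the hyperplane of symmetrization $H$, each at a rate proportional to the distance from its midpoint to $H$. Brock \cite{Bro1}, \cite{Bro2} extended the process to measurable sets and functions. Stopping it when the distances have been multiplied by a factor $0<b<1$ gives the {\em Brock set map} $\di_{B_H}$ and the {\em Brock rearrangement} $B_H$ with parameter $b$. (Definitions are collected in Section~\ref{Prelim}.)

Polarization is a much simpler operation, which just sorts the two values of a function at each pair of mirror-image points. Since the work of Baernstein and Taylor \cite{BT}, it has been common to prove an inequality for polarizations and transfer it to other rearrangements by approximation. This is possible for the Steiner and Schwarz rearrangements, by results of Brock and Solynin \cite{BS} and Van Schaftingen \cite{VS}, and for the continuous symmetrization of Solynin \cite{Sol}. Bianchi, Gardner, Gronchi, and Kiderlen conjectured in \cite{BGGK2} that it is impossible for $B_H$, and proved this in \cite[Corollary~7.7]{BGGK3}. Their theorem states that if $0<b<1$ and $1\le p<\infty$, then $B_H$ is not weakly approximable in $L^p$ by finite compositions of polarizations on any class containing the nonnegative $C^\infty$ functions with compact support. The word ``weakly'' means that the polarizations may be chosen to suit the function.

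A polarization moves the center of each ball by a {\em fold} of $\R^n$, whereas $\di_{B_H}$ moves it by a linear map $\Lambda$ that shrinks one direction by the factor $b$. The proof in \cite{BGGK3}, the only one we know of, exploits this in three stages. First, an injective limit of compositions of folds is shown to preserve the volume of the unit ball \cite[Theorem~7.1]{BGGK3}. This requires following a point through arbitrarily many shallow folds. Next, an inductively constructed union of balls and two stability estimates are used to show that weak approximation of $\di_{B_H}$ would make $\Lambda$ such a limit \cite[Lemmas~7.3 and~7.4, Theorem~7.5]{BGGK3}. Finally, the conclusion is transferred from sets to smooth functions \cite[Lemma~5.1, Theorem~5.2]{BGGK3}.

We owe to \cite{BGGK3} the plan of comparing $\Lambda$ with compositions of folds, as well as the idea of examining the first fold that cuts a ball. None of the results just listed is used here, however. In Section~\ref{Folds} we ask only for two points whose images {\em nearly} coincide, rather than coincide, and then a single fold is all that has to be examined. The resulting Lemma~\ref{lemfold} takes the place of the first stage. (It does not recover the statement about general injective limits, which we do not need.) It shows that there is a finite set on which $\Lambda$ is far from every composition of folds.

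In Section~\ref{Functions} the other two stages are replaced by a test function whose superlevel sets are nested balls, with centers running through that finite set. Functions with nested, nonconcentric balls as superlevel sets are familiar from the equality cases of the P\'olya--Szeg\H{o} inequality; see \cite{BZ} and \cite{BF}. Their advantage here is that each center is recorded at its own height, so its image can be read off from the rearranged function. This completes the proof of the main result, Theorem~\ref{thmmain}.

Section~\ref{Sets}, which is not needed for Theorem~\ref{thmmain}, concerns sets. Theorem~\ref{thmconvex} provides a convex body whose image under $\di_{B_H}$ is not a limit of its iterated polarizations, giving a negative answer to \cite[Problem~9.4]{BGGK3}. The result for finite unions of balls in \cite[Corollary~7.6]{BGGK3} follows. Two questions are raised in Section~\ref{Questions}.

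\section{Preliminaries}\label{Prelim}

We work in $\R^n$, $n\ge2$, with origin $o$, standard basis $e_1,\dots,e_n$, and closed unit ball $B^n$, and put $B(x,r)=x+rB^n$. Volume is denoted by $\cH^n$, and a relation holds {\em essentially} if it holds outside a set of volume zero. Let $\cL^n$ be the class of measurable sets of finite volume, and $\cV(\R^n)$ the class of nonnegative measurable functions $f$ with $\{f>t\}\in\cL^n$ for each $t>0$. A {\em contraction} is a $1$-Lipschitz map from $\R^n$ to itself. A set map is {\em monotonic} if it preserves essential inclusions.

Let $G$ be a hyperplane bounding the closed half-spaces $G^+$ and $G^-$, and let $R_G$ be the reflection in $G$. The {\em polarization} $P_Gf$ of a function $f$ equals $\max\{f,f\circ R_G\}$ on $G^+$ and $\min\{f,f\circ R_G\}$ on $G^-$. Sets are polarized through their characteristic functions, and the resulting set map is monotonic and preserves volume. The {\em fold} $\varphi_G$ is the contraction that equals the identity on $G^+$ and $R_G$ on $G^-$. Note that $\varphi_G(\R^n)=G^+$.

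If $x,z\in G^+$, then $\|z-x\|\le\|R_Gz-x\|$. Hence $P_G$ fixes a ball with center in $G^+$ and reflects a ball with center in $G^-$. Let $\cP$ be the class of finite compositions of polarizations, with respect to arbitrary hyperplanes. If $P\in\cP$ and $\psi$ is the composition of the corresponding folds, it follows that
\begin{equation}\label{polfacts}
PB(x,r)=B(\psi(x),r)\quad\text{and}\quad\{Pf>t\}=P\{f>t\},
\end{equation}
the second relation being immediate from the definition.

From now on, $0<b<1$ and a hyperplane $H$ are fixed. Since $\cP$ is invariant under conjugation by rigid motions, we may take $H=e_n^\perp$. Define
$$
\Lambda(x_1,\dots,x_n)=(x_1,\dots,x_{n-1},bx_n).
$$
The Brock set map $\di_{B_H}:\cL^n\to\cL^n$ is monotonic and preserves volume. On a convex body it essentially acts by translating each vertical chord (that is, each chord parallel to $e_n$) so that its midpoint $m$ goes to $\Lambda m$. The Brock rearrangement of $f\in\cV(\R^n)$ is defined by applying $\di_{B_H}$ to the superlevel sets of $f$. For these basic facts, see \cite[Sections~2 and~3]{Bro1} and \cite[Section~2]{Bro2}, where a different parameter is used. In particular, for $t>0$,
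\begin{equation}\label{brockfacts}
\di_{B_H}B(x,r)=B(\Lambda x,r)\quad\text{and}\quad\{B_Hf>t\}=\di_{B_H}\{f>t\},
\end{equation}
essentially.

Following \cite{BGGK3}, we say that $B_H$ is {\em weakly approximable in $L^p$} on $X\subset\cV(\R^n)$ by maps in $\cP$ if $\inf_{P\in\cP}\|Pf-B_Hf\|_p=0$ for every $f\in X$. Likewise, $\di_{B_H}$ is {\em weakly approximable} on $\cE\subset\cL^n$ by maps in $\cP$ if $\inf_{P\in\cP}\cH^n(PA\,\triangle\,\di_{B_H}A)=0$ for every $A\in\cE$.

\section{Compositions of folds}\label{Folds}

\begin{lem}\label{lemfold}
Let $\psi$ be a finite composition of folds that does not preserve distances on $B^n$, and let $\ee>0$. Then there are $x,y\in(1+\ee)B^n$ such that
$$
\|x-y\|\ge\ee\quad\text{and}\quad\|\psi(x)-\psi(y)\|\le\ee^2/2.
$$
\end{lem}

\begin{proof}
Let $\psi=\varphi_{G_m}\circ\dots\circ\varphi_{G_1}$, and put $\psi_0=\Id$ and $\psi_j=\varphi_{G_j}\circ\psi_{j-1}$. Take the least $j$ such that $\psi_j$ does not agree on $B^n$ with an isometry of $\R^n$, and let $A$ be the isometry that agrees with $\psi_{j-1}$ on $B^n$. Then $G_j$ meets the interior of $A(B^n)$, so $A^{-1}(G_j)$ bounds a half-space
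$$
C=\{x:\langle x,u\rangle\le d\},\quad\text{where $\|u\|=1$ and $0\le d<1$.}
$$
On $C$, the map $\varphi_{G_j}\circ A$ agrees with an isometry $Q\in\{A,\,R_{G_j}\circ A\}$ that takes $C$ onto $G_j^+$. Therefore the contraction $\sigma=Q^{-1}\circ\psi_j$ maps $\R^n$ into $C$ and fixes each point of $B^n\cap C$.

Let $x=(d+\ee)u$ and write $\sigma(x)=du+w$. We have $\|w\|\le\ee$ because $\sigma$ fixes $du$, and $\langle w,u\rangle\le0$ because $\sigma(x)\in C$. Thus
$$
\|\sigma(x)\|^2=d^2+2d\langle w,u\rangle+\|w\|^2\le1+\ee^2.
$$
As $o\in C$, the point $y=\sigma(x)/\sqrt{1+\ee^2}$ lies in $B^n\cap C$. Hence $\|x-y\|\ge\ee$ and $\sigma(y)=y$. The remaining folds are contractions, so
$$
\|\psi(x)-\psi(y)\|\le\|\sigma(x)-\sigma(y)\|=\big(\sqrt{1+\ee^2}-1\big)\|y\|\le\ee^2/2.\qedhere
$$
\end{proof}

\begin{cor}\label{cornet}
There are $\delta>0$ and $a_1,\dots,a_N\in2B^n$ such that every finite composition $\psi$ of folds satisfies
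$$
\max_{1\le i\le N}\|\psi(a_i)-\Lambda a_i\|\ge\delta.
$$
\end{cor}

\begin{proof}
Let $M$ be the maximum of $\|\psi-\Lambda\|$ on $2B^n$. If $\psi$ preserves distances on $B^n$, then $2=\|\psi(e_n)-\psi(-e_n)\|\le2b+2M$. If not, Lemma~\ref{lemfold} with $\ee=b$ gives $x,y\in2B^n$ with
$$
b^2\le b\|x-y\|\le\|\Lambda x-\Lambda y\|\le b^2/2+2M.
$$
In either case $M\ge2\delta$, where $\delta=\frac12\min\{1-b,b^2/4\}$. Since $\psi-\Lambda$ is $2$-Lipschitz, it suffices to choose the points $a_i$ so that the balls $B(a_i,\delta/2)$ cover $2B^n$.
\end{proof}

We keep $\delta$ and $a_1,\dots,a_N$ fixed for the rest of the paper.

\section{Approximating the Brock rearrangement}\label{Functions}

\begin{thm}\label{thmmain}
Let $0<b<1$. There is a nonnegative $C^\infty$ function $f$ with compact support such that
$$
\inf_{P\in\cP}\|Pf-B_Hf\|_p>0
$$
for each $1\le p\le\infty$. Consequently, if $X\subset\cV(\R^n)$ contains all nonnegative $C^\infty$ functions with compact support, then $B_H$ is not weakly approximable in $L^p$ on $X$ by finite compositions of polarizations.
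\end{thm}

\begin{proof}
Let $g:\R\to[0,1]$ be a nonincreasing $C^\infty$ function that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and let $h_i(x)=g(\|x\|-5i)$. For a contraction $\psi$, define
$$
f_\psi(x)=\sum_{i=1}^Nh_i(x-\psi(a_i)),
$$
and let $f=f_{\Id}$. Since $\|\psi(a_i)-\psi(a_{i+1})\|\le4$, we have $B(\psi(a_i),5i+1)\subset B(\psi(a_{i+1}),5i+5)$. So each term of the sum equals $1$ wherever an earlier term is nonzero, and the $i$th term can be recovered by truncation:
\begin{equation}\label{trunc}
h_i(x-\psi(a_i))=\min\big\{1,\max\{0,f_\psi(x)-(N-i)\}\big\}.
\end{equation}
In particular, if $N-i\le t<N-i+1$, then $\{f_\psi>t\}$ is an open ball with center $\psi(a_i)$ and with radius independent of $\psi$. If $t\ge N$, this set is empty.

Now let $P\in\cP$ and let $\psi$ be the composition of the corresponding folds. Comparing superlevel sets by means of \eqref{polfacts} and \eqref{brockfacts}, we find that $Pf=f_\psi$ and $B_Hf=f_\Lambda$, essentially. By Corollary~\ref{cornet}, there is an $i$ with $\|\psi(a_i)-\Lambda a_i\|\ge\delta$. Truncation is $1$-Lipschitz, so \eqref{trunc} yields
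$$
\|Pf-B_Hf\|_p\ge\|h_i(\cdot-\psi(a_i))-h_i(\cdot-\Lambda a_i)\|_p\ge\min_{1\le j\le N}\,\inf_{\|z\|\ge\delta}\|h_j(\cdot-z)-h_j\|_p.
$$
The right-hand side does not depend on $P$. It is positive, since each function $z\mapsto\|h_j(\cdot-z)-h_j\|_p$ is continuous, positive for $z\ne o$, and constant for large $\|z\|$.
\end{proof}

\section{Approximating the Brock set map}\label{Sets}

To record the points $a_i$ in a single convex body, we shall translate spherical shells of the ellipsoid
$$
E=\{x:q(x)\le1\},\quad\text{where}\quad q(x)=(x_1^2+\dots+x_{n-1}^2)/4+x_n^2.
$$
We use the Brunn--Minkowski inequality (see \cite{Gar}) in the following form: If $K$ and $L$ are nonempty compact convex sets and $0\le\lambda\le1$, then
$$
\cH^n((1-\lambda)K+\lambda L)\ge\min\{\cH^n(K),\cH^n(L)\}.
$$
The next lemma is a strict case of a classical inequality, and its proof is the usual one; compare Anderson \cite{And}.

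\begin{lem}\label{lemE}
If $1<t<2$ and $z\ne o$, then $\cH^n(E\cap B(z,t))<\cH^n(E\cap tB^n)$.
\end{lem}

\begin{proof}
We may assume that $L=E\cap B(z,t)$ is nonempty. The compact set $D=\frac12L+\frac12(-L)$ lies in $E\cap tB^n$, and $\cH^n(D)\ge\cH^n(L)$. Choose $x\in\partial E$ with $\|x\|=t$. If $x\in D$, the strict convexity of $E$ forces $x,-x\in L\subset B(z,t)$, which is impossible when $z\ne o$. So $D$ is a proper closed subset of the convex body $E\cap tB^n$ and has smaller volume.
\end{proof}

\begin{thm}\label{thmconvex}
Let $0<b<1$. There is a convex body $K$ in $\R^n$ such that
$$
\inf_{P\in\cP}\cH^n(PK\,\triangle\,\di_{B_H}K)>0.
$$
\end{thm}

\begin{proof}
Choose disjoint intervals $[t_i-\eta,t_i+\eta]\subset(1,2)$, $i=1,\dots,N$, where $\eta>0$, and a $C^\infty$ map $\gamma:\R\to\R^n$, supported in $(1,2)$, that equals $a_i$ on the $i$th interval. For $c=\ee\gamma$ or $c=\ee\Lambda\gamma$, define
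$$
\Phi_c(x)=x+c(\|x\|)\quad\text{and}\quad K_c=\Phi_c(E).
$$
The map $\Phi_c$ is the identity outside $2B^n$ and tends to the identity in the $C^2$ norm as $\ee\to0$. We can therefore fix $\ee>0$ so small that, for both choices of $c$, the map $\Phi_c$ is a diffeomorphism of $\R^n$ and $q\circ\Phi_c^{-1}$ has positive definite Hessian everywhere. Then $K_c$ is a strictly convex body. Let $K=K_{\ee\gamma}$ and $K'=K_{\ee\Lambda\gamma}$.

We first show that $\di_{B_H}K=K'$, essentially. If $x\in\partial E\setminus H$, then $x$ and $R_Hx$ have the same norm, so
\begin{equation}\label{chord}
[x,R_Hx]+c(\|x\|)
\end{equation}
is a vertical segment with both endpoints in $\partial K_c$. By strict convexity it is a chord of $K_c$. Every nondegenerate vertical chord of $K_c$ is of this form, since it has an endpoint outside $H$ and $\Phi_c$ fixes each point of $\partial E\cap H$. The midpoint of $[x,R_Hx]$ lies in $H$, so $\di_{B_H}$ moves the chord \eqref{chord} to $[x,R_Hx]+\Lambda c(\|x\|)$, as required.

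Next, let $m_i=\cH^n(E\cap t_iB^n)>0$. We claim that for both choices of $c$,
\begin{equation}\label{max}
\cH^n(K_c\cap B(y,t_i))\le m_i,\quad\text{with equality if and only if $y=c(t_i)$.}
\end{equation}
Let $\|z\|\le\eta$. The sphere $\partial B(z,t_i)$ lies in the shell $S=\{x:t_i-\eta\le\|x\|\le t_i+\eta\}$, on which $\Phi_c$ is the translation by $c(t_i)$. Being a homeomorphism of $\R^n$, the map $\Phi_c$ thus takes $B(z,t_i)$ onto $B(z+c(t_i),t_i)$. Its Jacobian is $1+\langle c'(\|x\|),x\rangle/\|x\|$, in which the second term is odd and vanishes on $S$. The set $(E\cap B(z,t_i))\setminus S=\{x\in E:\|x\|<t_i-\eta\}$ is symmetric about $o$, so a change of variables gives
$$
\cH^n\big(K_c\cap B(z+c(t_i),t_i)\big)=\cH^n(E\cap B(z,t_i)).
$$
By Lemma~\ref{lemE}, the left-hand side of \eqref{max} equals $m_i$ at $y=c(t_i)$, and $c(t_i)$ is an isolated point of the set $\{y:\cH^n(K_c\cap B(y,t_i))\ge m_i\}$. This set is convex, by the convexity of $K_c$ and the Brunn--Minkowski inequality. It is therefore a singleton, and \eqref{max} follows.

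Suppose now that $P_k\in\cP$ and $\cH^n(P_kK\,\triangle\,K')\to0$, and let $\psi_k$ be the corresponding compositions of folds. By monotonicity and \eqref{polfacts}, the set $P_kK\cap B(\psi_k(\ee a_i),t_i)$ contains $P_k(K\cap B(\ee a_i,t_i))$, which has volume $m_i$ by \eqref{max}. Hence
$$
\cH^n\big(K'\cap B(\psi_k(\ee a_i),t_i)\big)\ge m_i-\cH^n(P_kK\,\triangle\,K')\to m_i.
$$
The function $y\mapsto\cH^n(K'\cap B(y,t_i))$ is continuous and has compact support, so \eqref{max} implies that $\psi_k(\ee a_i)\to\ee\Lambda a_i$ for each $i$. This contradicts Corollary~\ref{cornet}, because $x\mapsto\psi_k(\ee x)/\ee$ is also a finite composition of folds.
\end{proof}

\begin{cor}\label{corsets}
Let $0<b<1$. If $\cE\subset\cL^n$ contains all convex bodies, or all finite unions of balls, then $\di_{B_H}$ is not weakly approximable on $\cE$ by finite compositions of polarizations.
\end{cor}

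\begin{proof}
The first case is Theorem~\ref{thmconvex}. For the second, note that a monotonic and volume-preserving set map $\di$ on $\cL^n$ satisfies
$$
\cH^n(\di A\setminus\di A')\le\cH^n(\di(A\cup A'))-\cH^n(\di A')=\cH^n(A\setminus A'),
$$
and hence $\cH^n(\di A\,\triangle\,\di A')\le\cH^n(A\,\triangle\,A')$. Let $K$ be the body in Theorem~\ref{thmconvex}, let $\alpha>0$ be the infimum there, and choose a finite union $U$ of balls with $\cH^n(U\,\triangle\,K)\le\alpha/3$. By the triangle inequality, $\cH^n(PU\,\triangle\,\di_{B_H}U)\ge\alpha/3$ for all $P\in\cP$.
\end{proof}

\section{Questions}\label{Questions}

\begin{prob}
{\em Which contractions are pointwise limits of finite compositions of folds? Lemma~\ref{lemfold} and \cite[Theorem~7.1]{BGGK3} give necessary conditions.}
\end{prob}

\begin{prob}
{\em Suppose that a monotonic and volume-preserving map $\di:\cL^n\to\cL^n$ takes each ball $B(x,r)$ to $B(\psi(x),r)$, where $\psi$ is such a limit. Under what further hypotheses is $\di$ weakly approximable on $\cL^n$ by finite compositions of polarizations?}
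\end{prob}

\end{document}
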